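\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\us}{\underline{s}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
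\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{Weak convergence rates for spectral Galerkin approximations
of stochastic wave equations:\\ a proof by Gaussian replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Jacobe de Naurois, Jentzen, and Welti, spectral Galerkin approximations of semilinear stochastic wave equations with multiplicative noise converge weakly at an essentially sharp rate. Their argument rests on the Kolmogorov equation, the mild It\^o formula, and H\"older's inequality for Schatten norms. We give a short proof which avoids these three tools. One step of the exponential Euler scheme is Gaussian, and two Gaussian laws with a common mean become equal after independent symmetric noise is added to each. Replacing the steps one at a time yields the theorem, with its explicit constants, directly in infinite dimensions. The proof takes no derivatives, and the $C^2$ hypotheses are relaxed to bounds on second differences.
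\end{abstract}

\tableofcontents

\section{Introduction}

The weak error of a numerical method for a stochastic evolution equation often decays twice as fast as the strong error. For wave equations this cannot be derived from smoothing, since the wave group has none. Results for additive noise can be found, e.g., in \cite{BHS,KLP,KLL}. Jacobe de Naurois, Jentzen, \& Welti \cite{JJW} treated spectral Galerkin approximations with multiplicative noise, and they showed in \cite{JJWlower} that their rate is essentially optimal in their framework. Later work on multiplicative noise covers discretizations of the noise (Harms \& M\"uller \cite{HM}) and of time (Cox, Jentzen, \& Lindner \cite{CJL}; Cui et al.\ \cite{CJLS}). Each of \cite{CJL,CJLS,HM,JJW} regularizes the equation and then applies It\^o calculus to a classical solution of the Kolmogorov equation. The aim of this article is an elementary proof of the main result of \cite{JJW}.

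We work in the following framework. Fix $T>0$, separable real Hilbert spaces $H$ and $U$, a probability space $(\Omega,\cF,\bbP)$ with a normal filtration $(\cF_t)_{t\in[0,T]}$, and an $\mathrm{id}_U$-cylindrical $(\cF_t)$-Wiener process $W$. Let $\bbH$ be an orthonormal basis of $H$, and let $A$ be the diagonal operator with $Ah=-\lambda_h h$ for $h\in\bbH$, where $\inf_h\lambda_h>0$. Let $H_r$, $r\in\R$, be the interpolation spaces with norms $\norm{(-A)^r\,\cdot\,}_H$. Put $\bH_r=H_{r/2}\times H_{(r-1)/2}$ and $\bA(v,w)=(w,Av)$ with $D(\bA)=\bH_1\subseteq\bH_0$. For $I\subseteq\bbH$, let $\bP_I$ project both components onto the modes in $I$. For a map $g$ between normed spaces we write
\[
[g]_1=\sup_{x\ne y}\frac{\norm{g(x)-g(y)}}{\norm{x-y}},\qquad
[g]_2=\sup_{x,\ y\neq0}\frac{\norm{g(x+y)+g(x-y)-2g(x)}}{\norm{y}^2},
\]
and $\norm{g}_{\Lip}=\norm{g(0)}+[g]_1$. Let $\gamma>0$, $\beta\in(\gamma/2,\gamma]$, $\kappa=2(\gamma-\beta)$, and $\rho\in[0,\kappa]$. The hypotheses are:
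\begin{itemize}
\item[(a)] $\sigma=2\sum_{h\in\bbH}\lambda_h^{-\beta}<\infty$, and $\xi\in L^2(\bbP|_{\cF_0};\bH_\kappa)$;
\item[(b)] for $F\colon\bH_0\to\bH_0$ and $B\colon\bH_0\to L_2(U,\bH_0)$, the numbers $L_F=[F]_1$, $L_B=[B]_1$, $C_F=[F]_2$, $C_B=[B]_2$ are finite;
\item[(c)] $F$ is Lipschitz from $\bH_\rho$ to $\bH_\kappa$, and $B$ is Lipschitz from $\bH_\rho$ to $L_2(U,\bH_\rho)\cap L(U,\bH_\gamma)$.
\end{itemize}
A \emph{test function} is a real-valued map $\varphi$ with $[\varphi]_1+[\varphi]_2<\infty$. For such $\varphi$ and $\tau\in(0,T]$ set
\begin{equation}\label{eq:K}
\begin{split}
K_1(\tau,\varphi)&=[\varphi]_1\exp\bigl(\tau(L_F+\tfrac12L_B^2)\bigr),\\
K_2(\tau,\varphi)&=\Bigl([\varphi]_2+[\varphi]_1\sqrt{\tau(C_F^2+2C_B^2)}\Bigr)\exp\bigl(\tau(\tfrac12+3L_F+4L_B^2)\bigr).
\end{split}
\end{equation}
Finally, put $\varepsilon_I=(\inf_{h\in\bbH\setminus I}\lambda_h)^{\beta-\gamma}$ for $I\subsetneq\bbH$, and
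\[
M=\bigl(1\vee\E\norm{\xi}_{\bH_\rho}^2\bigr)
\exp\Bigl(T\bigl(2\norm{F}_{\Lip(\bH_\rho,\bH_\rho)}+\norm{B}^2_{\Lip(\bH_\rho,L_2(U,\bH_\rho))}\bigr)\Bigr).
\]

\begin{theorem}\label{thm:intro}
Under hypotheses \textup{(a)--(c)} the following statements hold.
\begin{itemize}
\item[\textup{(i)}] For each $I\subseteq\bbH$ there is a predictable process $X^I\colon[0,T]\times\Omega\to\bP_I\bH_\rho$, unique up to modifications, such that $\sup_t\E\norm{X^I_t}_{\bH_\rho}^2<\infty$ and, for each $t\in[0,T]$, almost surely
\begin{equation}\label{eq:galerkin}
X_t^I=\e^{t\bA}\bP_I\xi+\int_0^t\e^{(t-s)\bA}\bP_IF(X_s^I)\ud s+\int_0^t\e^{(t-s)\bA}\bP_IB(X_s^I)\ud W_s.
\end{equation}
\item[\textup{(ii)}] For each $I\subsetneq\bbH$ and each test function $\varphi$ on $\bH_0$, with $K_\ell=K_\ell(T,\varphi)$,
\begin{multline*}
\abs{\E\varphi(X_T^{\bbH})-\E\varphi(X_T^I)}
\le\varepsilon_I\Bigl(K_1\,\E\norm{\xi}_{\bH_\kappa}\\
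+TM\bigl(K_1\norm{F}_{\Lip(\bH_\rho,\bH_\kappa)}+\sigma K_2\norm{B}^2_{\Lip(\bH_\rho,L(U,\bH_\gamma))}\bigr)\Bigr).
\end{multline*}
\end{itemize}
\end{theorem}

Theorem~\ref{thm:intro} contains Theorem~1.1 and Corollary~3.9 of \cite{JJW}, including their constants. Indeed, \cite{JJW} assumes that $F$ and $B$ are $C^2$ on $\bigcap_r\bH_r$, with second derivatives bounded with respect to the $\bH_0$-norm. The identity
\[
g(x+y)+g(x-y)-2g(x)=\int_{-1}^1(1-\abs{t})\,g''(x+ty)(y,y)\ud t
\]
and density show that those bounds dominate our $C_F$ and $C_B$. It also shows that for $\varphi\in C^2_{\mathrm b}(\bH_0,\R)$
\[
K_1\vee K_2\le\norm{\varphi}_{C^2_{\mathrm b}}\Bigl(1\vee\sqrt{T(C_F^2+2C_B^2)}\Bigr)\exp\bigl(T(\tfrac12+3L_F+4L_B^2)\bigr).
\]
It remains to bound $1$ and $TM$ by $(1\vee T)M$. If the eigenvalues form an increasing sequence and $I$ consists of the first $N$ modes, then $\varepsilon_I\le\lambda_N^{\beta-\gamma}$. The most general form of the result, \cite[Theorem~3.7]{JJW}, is phrased through the value functions of the finite-dimensional projections. We obtain it as Theorem~\ref{thm:value} below.

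The proof runs as follows. We discretize both equations in time and exchange the steps of one scheme for those of the other, one at a time. Each exchange compares two Gaussian laws, and by symmetry its cost is governed by the second differences of the function being integrated (Lemma~\ref{lem:gauss}). The scheme preserves bounds on second differences, by induction (Lemma~\ref{lem:regularity}). The two covariances differ by $O(\varepsilon_I)$ in trace norm, by the Cauchy--Schwarz inequality (Lemma~\ref{lem:trace}). Thus Theorem~\ref{thm:intro} requires no Kolmogorov equation, no differentiability of the flow, no form of It\^o's formula, and no reduction to finite dimensions. The only approximation is that of the Euler scheme, for which convergence without a rate suffices.

Several of these ideas are borrowed. The replacement method is due to Lindeberg \cite{Lindeberg} and, in operator form, Trotter \cite{Trotter}. Proving an inequality for Euler schemes and passing to the limit is customary in the study of convex order; see Jourdain \& Pag\`es \cite{JP}. Lemma~\ref{lem:gauss} is known: its finite-dimensional form, with the same common convex dominant of the two Gaussian laws, appears in Bo{\l}botowski \& Bouchitt\'e \cite[Section~4.2]{BB}. Second-difference estimates are the usual route to semiconcavity in stochastic control; see \cite{YZ} and, in Hilbert spaces, \cite{dFSW}. The telescoping sum below is a discrete counterpart of the error representation in \cite{JJW}. The use of $\bH_\rho$ is taken from there, and Lemma~\ref{lem:trace} is an operator version of the estimate obtained there from Schatten norms. What we add is the combination of these ideas and the entrywise proof of that lemma.

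Section~\ref{sec:prelim} treats the Euler scheme and Gaussian measures. Section~\ref{sec:upper} contains the replacement argument, the proofs of the two theorems, and the hyperbolic Anderson model as an example, for which the weak error is $O(N^{\theta-1})$ for every $\theta>0$.

\subsection{Notation}

The symbols $L$ and $L_2$ denote bounded and Hilbert--Schmidt operators, and $\norm{\cdot}_{\tr}$ is the trace norm. Elements of $L_2(U,\cH)$ carry the Hilbert--Schmidt norm unless another norm is displayed. For a random vector $Z$ we put $\norm{Z}_p=(\E\norm{Z}^p)^{1/p}$. The Gaussian law with mean $m$ and covariance operator $Q$ is $N(m,Q)$.

\subsection{Setting}\label{sec:setting}

Section~\ref{sec:prelim} and Proposition~\ref{prop:comparison} make no use of the wave structure. There, $\cH$ is a separable real Hilbert space and $(S_t)_{t\ge0}$ is a strongly continuous contraction semigroup on $\cH$. A \emph{coefficient pair} $(F,B)$ consists of Lipschitz maps $F\colon\cH\to\cH$ and $B\colon\cH\to L_2(U,\cH)$. An \emph{initial value} is an element of $L^2(\bbP|_{\cF_0};\cH)$. The numbers $L_F,L_B,C_F,C_B,K_1,K_2$ are defined as in (b) and \eqref{eq:K}.

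\section{Preliminaries}\label{sec:prelim}

\subsection{Mild solutions and their Euler approximations}

We quote the following standard facts from Da Prato \& Zabczyk \cite[Theorem~7.4 and Section~9.2]{DPZ}. Item (ii) is needed only in Section~\ref{sec:value}.

\begin{theorem}\label{thm:existence}
Let $(F,B)$ be a coefficient pair.
\begin{itemize}
\item[\textup{(i)}] For each initial value $\eta$ there is a predictable process $X$, unique up to modifications, such that $\sup_{t\le T}\norm{X_t}_2<\infty$ and, for each $t\in[0,T]$, almost surely
\begin{equation}\label{eq:mild}
X_t=S_t\eta+\int_0^tS_{t-s}F(X_s)\ud s+\int_0^tS_{t-s}B(X_s)\ud W_s.
\end{equation}
\item[\textup{(ii)}] Let $\varphi\colon\cH\to\R$ be Lipschitz and $u_t(x)=\E\varphi(X^x_t)$, where $X^x$ has initial value $x$. If $Z$ solves the same equation on $[t_0,T]$, starting from a square integrable $\cF_{t_0}$-measurable variable, then $\E\varphi(Z_T)=\E u_{T-t}(Z_t)$ for all $t\in[t_0,T]$.
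\end{itemize}
\end{theorem}

It\^o's isometry and dominated convergence show that $X$ is mean-square continuous. Fix $\tau\in(0,T]$ and $n\in\N$, and put $\delta=\tau/n$. The exponential Euler scheme is
\[
Y_0=\eta,\qquad Y_{k+1}=S_\delta\bigl(Y_k+\delta F(Y_k)+B(Y_k)\Delta_kW\bigr),\qquad 0\le k<n,
\]
where $b\,\Delta_kW$ stands for $\int_{k\delta}^{(k+1)\delta}b\ud W_s$. If $b$ is $\cF_{k\delta}$-measurable, this variable has conditional law $N(0,\delta bb^*)$ given $\cF_{k\delta}$. Hence $\E[g(Y_{k+1})\mid\cF_{k\delta}]=\cE g(Y_k)$ for Lipschitz $g\colon\cH\to\R$, where
\begin{equation}\label{eq:E}
\cE g(x)=\int g\circ S_\delta\ud N\bigl(x+\delta F(x),\,\delta B(x)B(x)^*\bigr).
\end{equation}

\begin{lemma}\label{lem:euler}
We have $\sup_{s\le\tau}\norm{X_s-Y_{\lfloor s/\delta\rfloor}}_2\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $\us=\delta\lfloor s/\delta\rfloor$ and $\bar Y_s=Y_{\lfloor s/\delta\rfloor}$. At a grid point $t$, the variable $\bar Y_t$ equals the right-hand side of \eqref{eq:mild} with $S_{t-\us}$ and $\bar Y_s$ in place of $S_{t-s}$ and $X_s$. Subtracting and using It\^o's isometry gives
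\[
\norm{X_t-\bar Y_t}_2^2\le4r_n+4(\tau L_F^2+L_B^2)\int_0^t\norm{X_{\us}-\bar Y_{\us}}_2^2\ud s,
\]
where
\[
r_n=\int_0^\tau\Bigl(\tau\norm{F(X_s)-S_{s-\us}F(X_{\us})}_2^2+\norm{B(X_s)-S_{s-\us}B(X_{\us})}_2^2\Bigr)\ud s.
\]
Continuity of $X$ and $S$ and dominated convergence yield $r_n\to0$. The discrete Gronwall inequality proves the claim at the grid points, and uniform mean-square continuity of $X$ extends it to $[0,\tau]$.
\end{proof}

All our moment estimates come from one inequality for a single step.

\begin{lemma}\label{lem:step}
Let $p\in\{2,4\}$ and $Z=S_\delta(z+\delta a+b\,\Delta_kW)$, where $z,a,b$ are $\cF_{k\delta}$-measurable with finite $p$-th moments. Then
\begin{equation}\label{eq:step}
\norm{Z}_p^2\le\bigl(\norm{z}_p+\delta\norm{a}_p\bigr)^2+(p-1)\,\delta\norm{b}_p^2.
\end{equation}
In particular, if $\norm z_p\le m$, $\norm a_p\le\alpha m$, and $\norm b_p\le\alpha'm$, then
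\begin{equation}\label{eq:step2}
\norm Z_p^2\le m^2\exp\bigl(\delta(2\alpha+(p-1)\alpha'^2)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\cH$ and a centred Gaussian vector $\zeta$ with $\E\norm\zeta^2=v$, expanding the norm gives $\E\norm{x+\zeta}^2=\norm x^2+v$ and
\[
\E\norm{x+\zeta}^4\le\norm x^4+6\norm x^2v+3v^2\le(\norm x^2+3v)^2.
\]
Apply this conditionally on $\cF_{k\delta}$, with $x=z+\delta a$ and $v=\delta\norm b^2$. The triangle inequality in $L^{p/2}$ and in $L^p$ then gives \eqref{eq:step}. For \eqref{eq:step2}, use $1+t\le\e^t$.
\end{proof}

\begin{cor}\label{cor:moment}
The solution of \eqref{eq:mild} satisfies, for all $\tau\in[0,T]$,
\[
1\vee\norm{X_\tau}_2^2\le(1\vee\norm\eta_2^2)\exp\bigl(\tau(2\norm F_{\Lip}+\norm B_{\Lip}^2)\bigr).
\]
\end{cor}

\begin{proof}
Iterate \eqref{eq:step2} with $p=2$, $m=1\vee\norm{Y_k}_2$, $\alpha=\norm F_{\Lip}$, and $\alpha'=\norm B_{\Lip}$. Then apply Lemma~\ref{lem:euler}.
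\end{proof}

\begin{lemma}\label{lem:regularity}
Suppose that $C_F,C_B<\infty$, and let $\varphi$ be a test function. Then $[\cE^k\varphi]_\ell\le K_\ell(\tau,\varphi)$ for $\ell\in\{1,2\}$ and $0\le k\le n$.
\end{lemma}

\begin{proof}
Let $Y^+$, $Y^-$, $Y^0$ be the schemes started at $x+y$, $x-y$, $x$. Put
\[
d_k=\tfrac12(Y^+_k-Y^-_k),\qquad w_k=Y_k^++Y_k^--2Y_k^0.
\]
Iterating \eqref{eq:step2} with $m=\norm{d_k}_p$, $\alpha=L_F$, and $\alpha'=L_B$ gives
\[
\norm{d_k}_p^2\le\norm y^2\exp\bigl(\tau(2L_F+(p-1)L_B^2)\bigr).
\]
Since $\cE^k\varphi(x\pm y)=\E\varphi(Y_k^\pm)$, the case $p=2$ proves the claim for $\ell=1$. Denote the bound for $p=4$ by $D$.

The midpoint of $Y_k^+$ and $Y_k^-$ is $Y_k^0+w_k/2$. Therefore each $g\in\{F,B,\varphi\}$ satisfies
\begin{equation}\label{eq:midpoint}
\norm{g(Y^+_k)+g(Y^-_k)-2g(Y^0_k)}\le[g]_1\norm{w_k}+[g]_2\norm{d_k}^2.
\end{equation}
Let $a_k=\norm{w_k}_2$. We combine \eqref{eq:midpoint} for $F$ and $B$ with \eqref{eq:step} for $p=2$, and use $(s+\delta t)^2\le(1+\delta)(s^2+\delta t^2)$. This gives
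\begin{align*}
a_{k+1}^2&\le\bigl((1+\delta L_F)a_k+\delta C_FD\bigr)^2+\delta\,(L_Ba_k+C_BD)^2\\
&\le\exp\bigl(\delta(1+2L_F+2L_B^2)\bigr)\bigl(a_k^2+\delta(C_F^2+2C_B^2)D^2\bigr).
\end{align*}
As $a_0=0$, it follows that $a_k\le D\sqrt{\tau(C_F^2+2C_B^2)}\exp(\tau(\frac12+L_F+L_B^2))$. Taking expectations in \eqref{eq:midpoint} with $g=\varphi$ now bounds the second difference of $\cE^k\varphi$ by $[\varphi]_1a_k+[\varphi]_2D\le K_2(\tau,\varphi)\norm y^2$.
\end{proof}

\subsection{Comparison of Gaussian measures}

\begin{lemma}\label{lem:gauss}
Let $g$ be a test function on $\cH$, and let $Z_i$ have law $N(m_i,Q_i)$ for $i\in\{1,2\}$. Then
\[
\abs{\E g(Z_1)-\E g(Z_2)}\le[g]_1\norm{m_1-m_2}+\tfrac12[g]_2\norm{Q_1-Q_2}_{\tr}.
\]
\end{lemma}

\begin{proof}
Translating $Z_1$ costs at most the first term, so we may assume that $m_1=m_2$. Split $Q_1-Q_2=D_+-D_-$ into its positive and negative parts. Take $\zeta_\pm$ with laws $N(0,D_\pm)$, independent of $(Z_1,Z_2)$. Since $Q_1+D_-=Q_2+D_+$, the vectors $Z_1+\zeta_-$ and $Z_2+\zeta_+$ have the same law. By symmetry of $\zeta_\pm$, every $z\in\cH$ satisfies
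\[
\abs{\E g(z+\zeta_\pm)-g(z)}=\tfrac12\bigl|\E[g(z+\zeta_\pm)+g(z-\zeta_\pm)-2g(z)]\bigr|\le\tfrac12[g]_2\tr D_\pm.
\]
Use this with $z=Z_1$ for $\zeta_-$ and with $z=Z_2$ for $\zeta_+$, and recall that $\tr D_++\tr D_-=\norm{Q_1-Q_2}_{\tr}$.
\end{proof}

\section{Upper bounds for weak errors}\label{sec:upper}

\subsection{The replacement argument}

\begin{proposition}\label{prop:comparison}
In the setting of Section~\ref{sec:setting}, let $X$ and $\tilde X$ be the solutions for the coefficient pairs $(F,B)$ and $(\tilde F,\tilde B)$ and the initial values $\eta$ and $\tilde\eta$. Suppose that $C_F,C_B<\infty$, and put
\[
\ff(x)=\norm{F(x)-\tilde F(x)},\qquad
\fq(x)=\tfrac12\norm{B(x)B(x)^*-\tilde B(x)\tilde B(x)^*}_{\tr}.
\]
Then, for each test function $\varphi$ and each $\tau\in(0,T]$, with $K_\ell=K_\ell(\tau,\varphi)$,
\[
\abs{\E\varphi(X_\tau)-\E\varphi(\tilde X_\tau)}\le K_1\E\norm{\eta-\tilde\eta}+\int_0^\tau\E\bigl[K_1\ff(\tilde X_s)+K_2\fq(\tilde X_s)\bigr]\ud s.
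\]
\end{proposition}

\begin{proof}
Let $Y,\tilde Y$ be the two Euler schemes and $\cE,\tilde\cE$ their operators \eqref{eq:E}. Put $g_k=\cE^{n-k}\varphi$ and $\psi=K_1\ff+K_2\fq$. Telescoping $\E g_k(\tilde Y_k)$ gives
\[
\E\varphi(Y_n)-\E\varphi(\tilde Y_n)=\E[g_0(\eta)-g_0(\tilde\eta)]+\sum_{k=0}^{n-1}\E\bigl[(\cE g_{k+1}-\tilde\cE g_{k+1})(\tilde Y_k)\bigr].
\]
By Lemma~\ref{lem:regularity}, $[g_k\circ S_\delta]_\ell\le[g_k]_\ell\le K_\ell$. Lemma~\ref{lem:gauss} and \eqref{eq:E} thus yield the pointwise bound $\abs{\cE g_{k+1}-\tilde\cE g_{k+1}}\le\delta\psi$. Consequently,
\[
\abs{\E\varphi(Y_n)-\E\varphi(\tilde Y_n)}\le K_1\E\norm{\eta-\tilde\eta}+\delta\sum_{k=0}^{n-1}\E\psi(\tilde Y_k).
\]
For Hilbert--Schmidt operators $b,c$, the Cauchy--Schwarz inequality gives $\norm{bb^*-cc^*}_{\tr}\le(\norm b+\norm c)\norm{b-c}$. So $\abs{\psi(x)-\psi(y)}\le C(1+\norm x+\norm y)\norm{x-y}$ for some constant $C$, and Lemma~\ref{lem:euler} allows us to let $n\to\infty$ on both sides.
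\end{proof}

\subsection{Weak convergence rates for Galerkin approximations}

We return to the framework of Theorem~\ref{thm:intro}. The vectors $(h,0)$ and $(0,\lambda_h^{1/2}h)$, $h\in\bbH$, form an orthonormal basis $(f_j)$ of $\bH_0$. Assign the weight $\mu_j=\lambda_h^{1/2}$ to both vectors belonging to $h$, and let $\Lambda$ be the diagonal operator with $\Lambda f_j=\mu_jf_j$. Then $\norm x_{\bH_r}=\norm{\Lambda^rx}_{\bH_0}$ and $\sigma=\sum_j\mu_j^{-2\beta}$. Moreover, $\mu_j^{-\kappa}\le\varepsilon_I$ whenever $\bP_If_j=0$, so that
\begin{equation}\label{eq:tail}
\norm{x-\bP_Ix}_{\bH_0}\le\varepsilon_I\norm x_{\bH_\kappa}.
\end{equation}
The operator $\e^{t\bA}$ rotates the plane belonging to $h$ through the angle $t\lambda_h^{1/2}$. Hence these operators form a strongly continuous group of isometries on each $\bH_r$, and they commute with each $\bP_I$.

\begin{lemma}\label{lem:trace}
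Let $I\subsetneq\bbH$ and $b\in L(U,\bH_\gamma)\cap L_2(U,\bH_0)$. Then, with adjoints and trace norm taken in $\bH_0$,
\[
\norm{bb^*-\bP_Ibb^*\bP_I}_{\tr}\le2\sigma\varepsilon_I\norm b_{L(U,\bH_\gamma)}^2.
\]
\end{lemma}

\begin{proof}
Put $Q=bb^*-\bP_Ibb^*\bP_I$ and $G=(\Lambda^\gamma b)(\Lambda^\gamma b)^*$, so that $\norm G_{L(\bH_0)}=\norm b^2_{L(U,\bH_\gamma)}$. Consider matrix entries in the basis $(f_j)$. If $f_i$ and $f_j$ both lie in the range of $\bP_I$, then $Q_{ij}=0$. Otherwise $Q_{ij}=(\mu_i\mu_j)^{-\gamma}G_{ij}$, and the larger weight, say $\mu_j$, satisfies $\mu_j^{-\kappa}\le\varepsilon_I$. Since $2\beta\ge\gamma$, we then have
\[
(\mu_i\mu_j)^{-\gamma}=\mu_i^{-2\beta}\,(\mu_i/\mu_j)^{2\beta-\gamma}\,\mu_j^{-\kappa}\le\varepsilon_I\,\mu_i^{-2\beta}.
\]
Thus $\abs{Q_{ij}}\le\varepsilon_I(\mu_i^{-2\beta}+\mu_j^{-2\beta})\abs{G_{ij}}$ for all $i,j$. Let $R=\operatorname{sgn}(Q)$, a self-adjoint contraction. Symmetry in $i,j$ and the Cauchy--Schwarz inequality give
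\[
\norm Q_{\tr}=\sum_{i,j}R_{ij}Q_{ij}\le2\varepsilon_I\sum_i\mu_i^{-2\beta}\sum_j\abs{R_{ij}}\abs{G_{ij}}
\le2\varepsilon_I\sum_i\mu_i^{-2\beta}\norm{Rf_i}\norm{Gf_i}.
\]
The last sum is at most $\sigma\norm G_{L(\bH_0)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By (c) and the embedding $\bH_\kappa\subseteq\bH_\rho$, the maps $\bP_IF$ and $\bP_IB$ form a coefficient pair on $\bP_I\bH_\rho$. Theorem~\ref{thm:existence}(i) in this space proves (i). Corollary~\ref{cor:moment} in the same space gives $1\vee\E\norm{X_s^I}^2_{\bH_\rho}\le M$, and hence
\begin{equation}\label{eq:moments}
\begin{split}
\E\norm{F(X^I_s)}_{\bH_\kappa}&\le M\norm F_{\Lip(\bH_\rho,\bH_\kappa)},\\
\E\norm{B(X_s^I)}^2_{L(U,\bH_\gamma)}&\le M\norm B^2_{\Lip(\bH_\rho,L(U,\bH_\gamma))}.
\end{split}
\end{equation}
Now apply Proposition~\ref{prop:comparison} in $\bH_0$ with $\tau=T$, $\eta=\xi$, and $(\tilde F,\tilde B,\tilde\eta)=(\bP_IF,\bP_IB,\bP_I\xi)$, so that $X=X^{\bbH}$ and $\tilde X=X^I$. By \eqref{eq:tail} and Lemma~\ref{lem:trace}, we have $\norm{\eta-\tilde\eta}_{\bH_0}\le\varepsilon_I\norm\xi_{\bH_\kappa}$ and
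\begin{equation}\label{eq:defects}
\ff(x)\le\varepsilon_I\norm{F(x)}_{\bH_\kappa},\qquad
\fq(x)\le\sigma\varepsilon_I\norm{B(x)}^2_{L(U,\bH_\gamma)}\qquad(x\in\bH_\rho).
\end{equation}
Inserting these bounds and \eqref{eq:moments} proves (ii).
\end{proof}

\subsection{The bound in terms of value functions}\label{sec:value}

Applied on short time intervals, Proposition~\ref{prop:comparison} improves its own constants to the actual seminorms of the value function. This yields the remaining form of the theorem. Throughout this subsection, $J$ ranges over the finite subsets of $\bbH$.

\begin{theorem}\label{thm:value}
Assume \textup{(a)--(c)}, and let $\varphi$ be a test function on $\bH_0$. For $x\in\bP_J\bH_0$, let $X^{J,x}$ solve \eqref{eq:galerkin} with $J$ and $x$ in place of $I$ and $\xi$. Put $u^J_t(x)=\E\varphi(X_t^{J,x})$ and $c_\ell=\sup_J\sup_{t\le T}[u_t^J]_\ell$. Then $c_\ell\le K_\ell(T,\varphi)$ for $\ell\in\{1,2\}$, and for each $I\subsetneq\bbH$
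\begin{multline*}
\abs{\E\varphi(X_T^{\bbH})-\E\varphi(X_T^I)}\le\varepsilon_I\Bigl(c_1\E\norm\xi_{\bH_\kappa}+c_1\sup_J\int_0^T\E\norm{F(X_s^J)}_{\bH_\kappa}\ud s\\
+\sigma c_2\sup_J\int_0^T\E\norm{B(X_s^J)}^2_{L(U,\bH_\gamma)}\ud s\Bigr)<\infty.
\end{multline*}
\end{theorem}

This implies \cite[Theorem~3.7]{JJW}. Indeed, $\sigma=\norm{\Lambda^{-\beta}}^2_{L_2(\bH_0)}$, the seminorm $[\cdot]_\ell$ is at most the supremum norm of the $\ell$-th derivative, and the factor in front of $\E\norm\xi_{\bH_\kappa}$ there is $K_1(T,\varphi)\ge c_1$.

\begin{proof}[Proof of Theorem~\ref{thm:value}]
The bounds on $c_\ell$ follow from Lemmas~\ref{lem:euler} and~\ref{lem:regularity} in $\bP_J\bH_0$, since projecting increases no seminorm and seminorm bounds survive pointwise limits. Finiteness follows from \eqref{eq:moments}.

\emph{Step 1: passing from finite to arbitrary sets of modes.} Let $I\subseteq\bbH$, and let $J$ increase to $I$ along a sequence. In this step norms without a named space refer to $\bH_0$, and $\xi$ may be any initial value in $\bH_0$. Applying $\bP_J$ to \eqref{eq:galerkin} and subtracting the equation for $X^J$ gives
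\[
\norm{X_t^I-X_t^J}_2^2\le3\norm{X_t^I-\bP_JX_t^I}_2^2+3(TL_F^2+L_B^2)\int_0^t\norm{X_s^I-X_s^J}_2^2\ud s.
\]
The first term on the right tends to zero boundedly. By Gronwall's inequality, so does the left-hand side.

We draw two consequences. First, take $I=\bbH$ and $\xi=x$. Then $u_t^J(\bP_Jx)\to u_t(x)$, where $u$ is the value function of Theorem~\ref{thm:existence}(ii) for $(F,B)$ on $\bH_0$. Hence $[u_t]_\ell\le c_\ell$. Second, the $[0,\infty]$-valued functions $\norm{F(\cdot)}_{\bH_\kappa}$ and $\norm{B(\cdot)}_{L(U,\bH_\gamma)}^2$ are lower semicontinuous on $\bH_0$, being suprema of the continuous functions obtained by inserting finite-rank projections $\bP_J$. Fatou's lemma, along a subsequence converging almost everywhere on $[0,T]\times\Omega$, therefore bounds their integrals along $X^I$ by the two suprema in the theorem.

\emph{Step 2: short intervals.} Let $m\in\N$, $\tau=T/m$, and $t_j=j\tau$. By \eqref{eq:K} and Step~1, there are numbers $\omega_m\to0$ with $K_\ell(\tau,u_t)\le c_\ell+\omega_m$ for all $t$ and $\ell$. Let $Z$ solve the unprojected equation on $[t_j,T]$ with $Z_{t_j}=X^I_{t_j}$. Theorem~\ref{thm:existence}(ii) gives $\E u_{T-t_j}(X^I_{t_j})=\E u_{T-t_{j+1}}(Z_{t_{j+1}})$. Proposition~\ref{prop:comparison}, applied to $Z$ and $X^I$ on $[t_j,t_{j+1}]$ with test function $u_{T-t_{j+1}}$, thus yields
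\[
\bigl|\E u_{T-t_j}(X^I_{t_j})-\E u_{T-t_{j+1}}(X^I_{t_{j+1}})\bigr|
\le\int_{t_j}^{t_{j+1}}\E\bigl[(c_1+\omega_m)\ff(X_s^I)+(c_2+\omega_m)\fq(X_s^I)\bigr]\ud s.
\]
Sum over $j$ and let $m\to\infty$. Since $u_0=\varphi$ and $\E\varphi(X_T^{\bbH})=\E u_T(\xi)$, we obtain
\[
\abs{\E\varphi(X_T^{\bbH})-\E\varphi(X_T^I)}\le c_1\E\norm{\xi-\bP_I\xi}_{\bH_0}+\int_0^T\E\bigl[c_1\ff(X_s^I)+c_2\fq(X_s^I)\bigr]\ud s.
\]
The claim follows from \eqref{eq:tail}, \eqref{eq:defects}, and the second consequence in Step~1.
\end{proof}

\subsection{Example: the hyperbolic Anderson model}

We recover the rate for the example from the introduction of \cite{JJW}. Let $H=U=L^2(0,1)$, and let $A$ be the Dirichlet Laplacian, with eigenfunctions $e_n=\sqrt2\sin(n\pi\,\cdot)$. Let $F=0$, $B(v,w)u=(0,vu)$, and $\xi\in L^2(\bbP|_{\cF_0};\bH_1)$. Write $X^N$ for $X^{\{e_1,\dots,e_N\}}$.

\begin{cor}
For each $\theta>0$ and each test function $\varphi$ on $\bH_0$,
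\[
\sup_{N\in\N}N^{1-\theta}\abs{\E\varphi(X_T^{\bbH})-\E\varphi(X_T^N)}<\infty.
\]
\end{cor}

\begin{proof}
We may assume that $\theta\le2/3$. Choose $\gamma=1-\theta/4$, $\beta=1/2+\theta/4$, and $\rho=1/2-\theta/4$. Then $\rho\le\kappa=1-\theta$, and (a) holds. The map $B$ is linear, so $C_B=0$. For $r<1/2$,
\[
\norm{B(v,w)}^2_{L_2(U,\bH_r)}=\sum_{n\in\N}(\pi n)^{2r-2}\norm{ve_n}_H^2\le2\norm v_H^2\sum_{n\in\N}(\pi n)^{2r-2}<\infty.
\]
H\"older's inequality and the Sobolev embeddings $H_{\rho/2}\subseteq L^{4/\theta}$ and $H_{\theta/8}\subseteq L^{4/(2-\theta)}$ give
\[
\Bigl|\int_0^1vuz\ud x\Bigr|\le C\norm v_{H_{\rho/2}}\norm u_H\norm z_{H_{\theta/8}}.
\]
Since $(\gamma-1)/2=-\theta/8$, duality shows that $B$ is bounded from $\bH_\rho$ to $L(U,\bH_\gamma)$. So (b) and (c) hold, and Theorem~\ref{thm:intro} applies with $\varepsilon_I=(\pi(N+1))^{\theta-1}$.
\end{proof}

\end{document}
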